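\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,mathrsfs,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[1]{\langle#1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}

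\begin{document}

\title[Prescribing the Dirichlet-to-Neumann spectrum]{Prescribing all eigenvalues of the Dirichlet-to-Neumann map at a given depth in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenvalues of the Dirichlet-to-Neumann map of the homogeneous unit ball are the integers $n\geq0$. An inhomogeneity confined to the concentric ball of radius $r$ moves them by $O(nr^{2n})$. We prove that, in every dimension $d\geq2$, this depth-dependent bound is essentially the only local constraint on the spectrum. If each of the infinitely many nonzero eigenvalues is moved independently by at most $\delta r^{2n}$, with $\delta$ small, the result is the exact spectrum of a smooth isotropic conductivity that is close to one and equals one outside a slightly larger ball. The medium may also be required to contain a given small inclusion. In particular, nonconstant smooth conductivities can have exactly the spectrum of the homogeneous ball.
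\end{abstract}

\maketitle

{\narrower\noindent Keywords: electrical impedance tomography, depth dependence, distinguishability, Steklov spectrum, inverse spectral problem.

\noindent 2010 Mathematics Subject Classification: 35R30, 35P05, 58J53.\par}

\section{Introduction}

The data of \emph{Electrical Impedance Tomography} (EIT) are modeled by the \emph{Dirichlet-to-Neumann} (DN) map. Its eigenvalues are the critical values of the dissipated power among normalized boundary voltages. Spectral quantities have served as the basic measure of what EIT can detect since Isaacson introduced \emph{distinguishability} \cite{Isaacson}. Garde and Knudsen \cite{GK} in the plane, and Garde and Hyv\"onen \cite{GH} in all dimensions, quantified how the distinguishability of a ball inclusion depends on its depth. Their starting point is the spectrum for a concentric inclusion. This paper asks the general question behind that computation: which spectra can occur, and how much do they reveal about the presence and the depth of an inhomogeneity?

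Let $\B$ be the unit ball in $\R^d$, $d\geq2$. The DN map $\Lambda_1$ for unit conductivity has the eigenvalues $n=0,1,2,\dots$, with the multiplicities $\alpha_{n,d}$ of the spherical harmonics. If the conductivity equals one outside $B(0,r)$, comparison with concentric inclusions shows that its eigenvalues can be labeled as $\mu_{n,j}$, $1\leq j\leq\alpha_{n,d}$, with $\mu_{n,j}=n+O(nr^{2n})$.

Much is known under additional structure. For radial coefficients, the spectrum determines the medium \cite{DKN}, and the eigenvalue perturbations are Hausdorff moments \cite{DMMN}, so they are far from independent. The DN spectrum is also called the Steklov spectrum; see the survey \cite{CGGS}. It determines the ball among smooth Euclidean domains \cite{PS,Speciel}, and it determines an analytic conformal factor when the boundary has a hyperbolic geodesic flow and suitable further conditions hold \cite{Florentin}. In the opposite direction, isospectral manifolds and plane domains have been constructed from group symmetries \cite{GHW,HST}. The closest result to ours is that of Jammes \cite{Jammes}, who prescribes any \emph{finite} part of the spectrum within a conformal class when $d\geq3$. To our knowledge, no earlier result prescribes infinitely many eigenvalues independently.

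Our main result (Theorem~\ref{thm:main}) prescribes all of them. For $0<r<R<1$ there is $\delta>0$ such that \emph{every} family of real numbers with
\begin{equation}\label{eq:intro}
\abs{\mu_{n,j}-n}\leq\delta r^{2n},\qquad n\geq1,\quad 1\leq j\leq\alpha_{n,d},
\end{equation}
is the nonzero spectrum of the DN map of a smooth isotropic conductivity $\gamma$, close to one, for which $\supp(\gamma-1)$ has outer radius $R$. The relation between the decay rate and the depth is optimal, since $R<r$ is impossible. This gives a necessary and sufficient condition for a sequence to be such a spectrum, up to finitely many terms (Corollary~\ref{cor:tail}).

For media satisfying \eqref{eq:intro}, the eigenvalues thus bound the depth of the inhomogeneity from one side and no more. The choice $\mu_{n,j}=n$ shows that they need not even reveal its presence. Moreover, a small off-center ball in the medium may be filled with anything, for instance a perfect conductor, without changing the prescribed spectrum. Only eigenvalues are concerned here, as the whole DN map does determine a smooth conductivity \cite{SU,Nachman}.

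The difficulty is that $\gamma$ acts on the high modes only through exponentially ill-conditioned moments, so that successive corrections do not converge. We replace the exponential loss by a subexponential one. Tiny inclusions near the sphere of radius $R$ read the potential and transmit the values to a deep inclusion, the \emph{hub}, whose response is the control. The transmitters are designed to leave the eigenvalues unchanged on their own. A sparse set of them suffices, because the spectrum only involves pairs of harmonics of equal degree.

The paper is organized as follows. Section~\ref{sec:response} introduces inclusions with a prescribed response. Section~\ref{sec:multipoles} constructs multipoles whose potentials are confined to thin regions, and Section~\ref{sec:layer} assembles them into transmitting layers. The main result is stated and proved in Section~\ref{sec:main}. Appendix~\ref{app:A} constructs the inclusions, and Appendix~\ref{app:B} proves a sampling inequality.

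\subsection{Notational remarks}

All functions are real unless stated otherwise. We write $H_n$ for the homogeneous harmonic polynomials of degree $n$, with the inner product of $L^2(\partial\B)$, and $P_n$ for the orthogonal projection onto $H_n$. The Euler operator is $\E:=x\cdot\nabla$, and $\Phi$ is the fundamental solution of $-\Delta$. For a ball $D$, the concentric ball with $s$ times the radius is $sD$.

The Hilbert space $\HH(D)$ consists of the harmonic functions in $D$ modulo constants, with the norm $\norm{\nabla u}_{L^2(D)}$. We identify its elements with their gradients, its bounded functionals with its elements, and its bounded bilinear forms with operators. A \emph{multipole} of order $L$ at a point is a linear combination of the derivatives of orders $1,\dots,L$ at that point.

The constants $C,c>0$ may depend on $d$ and on the fixed data $r,R,x_0$, but not on the indices $n,k$, on the large parameters $N,N_1$, or on $\delta$.

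\section{Inclusions and their responses}\label{sec:response}

Fix $0<r<R<1$ and $x_0\in B(0,r)\setminus\{0\}$. Let $K:=B(x_0,\delta)$, with $\delta$ so small that $2K\subset B(0,r)$.

\begin{definition}
A \emph{content} of $K$ is a lower semicontinuous quadratic form $\mathfrak q:H^{1/2}(\partial K)\to[0,\infty]$ with $\mathfrak q(1)=0$. A \emph{medium} is a content together with a measurable $\gamma:\B\setminus K\to[\frac12,2]$ that equals one in $2K\setminus K$ and outside $B(0,R)$. Its energy is
\[
\mathfrak a(v):=\int_{\B\setminus K}\gamma\abs{\nabla v}^2\,\di x+\mathfrak q(v|_{\partial K}).
\]
\emph{Solutions} minimize $\mathfrak a$ for given values on $\partial\B$, and the minimum is the quadratic form of the DN map $\Lambda$. We set $\Xi:=\Lambda-\Lambda_1$.
\end{definition}

The DN form of any conductivity in $K$, in particular of unit conductivity, is a content. So are $\mathfrak q=0$, an insulator, and the form that is infinite on nonconstant functions, a perfect conductor. Let $V_0$ be the Hilbert space of finite-energy functions that vanish on $\partial\B$.

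\begin{lemma}\label{lem:basic}
Let $h,h'\in H^1(\B)$ be harmonic, let $u$ be the solution with the boundary values of $h$, and set $\abs{h}_\sharp:=\delta^{d/2}\sup_{2K}\abs{\nabla h}+\norm{\abs{\gamma-1}^{1/2}\nabla h}_{L^2}$. Then
\[
\norm{u-h}_{H^1(\B\setminus K)}\leq C\abs{h}_\sharp,\qquad \abs{\inner{\Xi h,h'}}\leq C\abs{h}_\sharp\abs{h'}_\sharp .
\]
In particular, $\norm{\Xi}_{\mathscr L(L^2(\partial\B))}\leq C(\delta^d+\norm{\gamma-1}_\infty)$ and
\begin{equation}\label{eq:interior}
\norm{u}_{H^1(B(0,R)\setminus K)}\leq C\norm{u}_{L^2(\partial\B)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde h:=h-\chi(h-h(x_0))$, where $\chi$ is a standard cutoff for $K$ in $2K$. Any $w\in V_0$ extends to $\tilde w\in H^1_0(\B)$ with $\norm{\nabla\tilde w}^2\leq C\mathfrak a(w)$. As $\tilde h$ is constant in $K$ and $h$ is harmonic,
\[
\mathfrak a(\tilde h,w)=\int_\B\nabla(\tilde h-h)\cdot\nabla\tilde w\,\di x+\int(\gamma-1)\nabla h\cdot\nabla w\,\di x .
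\]
Hence $\mathfrak a(u-\tilde h)\leq C\abs h_\sharp^2$, which gives the first estimate. The second follows from $\inner{\Lambda h,h'}=\mathfrak a(\tilde h,\tilde h')-\mathfrak a(u-\tilde h,u'-\tilde h')$. The remaining claims are interior estimates for $h$.
\end{proof}

By \eqref{eq:interior} and the identity $\inner{(\tilde\Lambda-\Lambda)u,v}=\int(\tilde\gamma-\gamma)\nabla\tilde u\cdot\nabla v\,\di x$, the operator $\Xi$ depends continuously on $\gamma\in L^\infty$. Next we record the standard reduction to eigenvalue clusters (cf.~\cite{Kato}).

\begin{lemma}\label{lem:cluster}
If $\norm\Xi\leq\frac1{10}$, there are symmetric operators $B_n$ on $H_n$, depending continuously on $\Xi$, whose eigenvalues together form the spectrum of $\Lambda$, and
\[
\norm{B_n-n-P_n\Xi P_n}\leq C\norm{\Xi P_n}^2 .
\]
\end{lemma}

\begin{proof}
Let $P=P_n$, and let $\Pi$ be the spectral projection of $\Lambda$ for $(n-\frac12,n+\frac12)$. The resolvent formula gives $\norm{\Pi-P}\leq\frac14$. Thus $U:=\Pi P(P\Pi P)^{-1/2}$ is an isometry of $H_n$ onto the range of $\Pi$, and we set $B_n:=U^*\Lambda U$. From $(\Lambda-n)(I-\Pi)P=(I-\Pi)\Xi P$ we get $\norm{(I-\Pi)P}\leq2\norm{\Xi P}$. Hence $P\Pi P=P+O(\norm{\Xi P}^2)$ and $P\Pi(\Lambda-n)\Pi P=P\Xi\Pi P=P\Xi P+O(\norm{\Xi P}^2)$.
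\end{proof}

For a ball $D$ and $p\in L^2(D;\R^d)$, let $\Phi p(x):=\int_D\nabla_y\Phi(x-y)\cdot p(y)\,\di y$. The map $\Gamma p:=\nabla\Phi p|_D$ is the compression to $D$ of the orthogonal projection onto gradients. For a multipole $c$ at the center of $D$ we have $\Phi c(x)=c(\Phi(x-\cdot))$ outside $D$.

\begin{definition}
The \emph{response} of $f\in C_{\rm c}^\infty(D)$, $\abs f\leq\frac12$, is the symmetric form
\[
\RR_f(u,v):=\inner{(I+f\Gamma)^{-1}f\nabla u,\nabla v}_{L^2(D)},\qquad u,v\in\HH(D).
\]
\end{definition}

The following multiple scattering formula shows that an inclusion acts only through its response. Consider a medium with $\gamma=1$ in disjoint balls $D_i\subset B(0,R)\setminus2K$, finite or countable in number. For $p=(p_i)\in L^2(\bigcup D_i;\R^d)$, define $Wp\in V_0$ by $\mathfrak a(Wp,\cdot)=\int p\cdot\nabla(\cdot)\,\di x$, and set $\bG p|_{D_i}:=\nabla(Wp-\Phi p_i)$.

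\begin{lemma}\label{lem:insert}
Let $f_i\in C_{\rm c}^\infty(D_i)$ satisfy $\abs{f_i}\leq\frac12$ and $\norm{\RR_{f_i}}\leq\frac1{10}$, and put $\bR:=\bigoplus\RR_{f_i}$. Let $u,v$ be solutions, and let $u^+$ and $\Lambda^+$ refer to the conductivity $\gamma+\sum f_i$. Then $\norm\bG\leq3$, and with $\sigma:=(I+\bR\bG)^{-1}\bR\nabla u$,
\[
u^+=u-W\sigma\ \text{ outside }\textstyle\bigcup D_i,\qquad \inner{(\Lambda^+-\Lambda)u,v}=\inner{\sigma,\nabla v}.
\]
In particular, $\norm\sigma\leq2\norm{\bR\nabla u}$ and $\inner{\sigma,\nabla v}=\inner{\bR\nabla u,\nabla v}-\inner{\bG\sigma,\bR\nabla v}$.
\end{lemma}

\begin{proof}
The operator $\bG$ is symmetric, has norm at most $2+1$, and takes values in $\HH:=\bigoplus\HH(D_i)$. Hence it vanishes on $\HH^\perp$. The field $p:=\sum f_i\nabla u^+$ satisfies $u^+=u-Wp$, so $(I+f_i\Gamma)p_i=f_i(\nabla u-\bG p)$ in $D_i$. Its orthogonal projection $\sigma$ onto $\HH$ therefore solves $\sigma=\bR(\nabla u-\bG\sigma)$. The potential $\Phi(p_i-\sigma_i)$ vanishes outside $D_i$, so $W(p-\sigma)$ vanishes outside the balls. Finally, $\inner{(\Lambda^+-\Lambda)u,v}=\inner{p,\nabla v}=\inner{\sigma,\nabla v}$.
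\end{proof}

Every sufficiently small form of moderate order is, to high accuracy, a response. This is proved in Appendix~\ref{app:A}.

\begin{proposition}\label{prop:device}
Fix $0<\beta<\frac1{10}$, let $N$ be large, and let $D$ be a ball with radius in $[N^{-3},1]$. Let $T$ be a symmetric form on $\HH(D)$ that only involves derivatives of order at most $N^{1-4\beta}$ at the center, with $\norm T\leq\exp(-N^{1-3\beta/2})$. Then there is a nonzero $f\in C_{\rm c}^\infty(D)$, depending continuously on $T$ in $L^\infty$, such that
\[
\norm{\RR_f-T}\leq\e^{-N},\qquad \norm f_{C^j}\leq\exp(j^2-N^{1-2\beta}),\quad j\geq0 .
\]
\end{proposition}

\section{Multipoles with confined potentials}\label{sec:multipoles}

Rotate so that $x_0=-\abs{x_0}e_d$, and let $\vartheta(x)$ be the angle between $x$ and $e_d$. The next lemma is proved in Appendix~\ref{app:B}.

\begin{lemma}\label{lem:sampling}
There is $\vartheta_0\in(0,1)$ such that the following holds for large $N$ and $M:=\lceil N^{d-7/5}\rceil$. There are points $\theta_1,\dots,\theta_{2M}\in\partial\B$, with $\vartheta(\theta_i)\geq\vartheta_0$ and mutual distances at least $N^{-2}$, and a linear map taking any family of operators $Z_n$ on $H_n$, $1\leq n\leq N$, to numbers $X_{ij}$ with $\abs{X_{ij}}\leq N^C\max_n\norm{Z_n}$ and
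\[
\sum_{i\leq M<j}X_{ij}\,h(\theta_i)h'(\theta_j)=\inner{Z_nh,h'},\qquad h,h'\in H_n,\quad 1\leq n\leq N .
\]
\end{lemma}

The essential point is that $M$ is smaller than $N^{d-1}$ by a power of $N$.

\subsection{Geometry and parameters}

The construction has infinitely many \emph{levels} $k\geq1$. Let $r_k:=R-(R-r)/(2k)$, $\zeta_1:=0$, and $\zeta_k:=r/2$ for $k\geq2$. Consider the nested cups
\[
\Sigma_k:=\{\abs x=r_k,\ \vartheta(x)\geq\vartheta_0/k\}\cup\{\vartheta(x)=\vartheta_0/k,\ \zeta_k\leq\abs x\leq r_k\},
\]
where $\Sigma_1$ includes the origin. Let $\eta_k:=\eta k^{-2}$, and let $\U_k^s$ be the open $s\eta_k$-neighborhood of $\Sigma_k$. Fix $\eta>0$ so small that the sets $\U_k^3$ have disjoint closures in $B(0,R)$ and avoid a fixed neighborhood of $x_0$, and that $\log(r_{k+1}/(r_k+\eta_k))\geq ck^{-2}$. We take $\delta$ so small that $2K$ lies in this neighborhood. The \emph{hub} of level $k$ is $D_k:=B(z_k,\eta_k/40)\subset B(0,r)$, where $z_k\in\Sigma_k$ and $\abs{z_k}=\zeta_k$. In particular, $z_1=0$.

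Let $A\geq10$ be a constant to be fixed in Lemma~\ref{lem:runge}. Put $a_1:=1/(50Ad)$ and $a_k:=a_1/(4A)$ for $k\geq2$. For a large integer $N_1$, set $N_{k+1}:=\lceil N_k^{1+a_2/2}\rceil$. With $N=N_k$ and $a=a_k$, the parameters of level $k$ are $M$ from Lemma~\ref{lem:sampling} and
\[
t:=\e^{-N^{1-a}},\quad L:=\lfloor N^{1-5a}\rfloor,\quad Q:=N^{1-Aa},\quad \varkappa:=\e^{-N^{1-2Aa}},\quad m:=\lfloor N^{1-10Aa}\rfloor .
\]
We attach the index $k$ when several levels appear. Writing $X\ll Y$ for $X\leq N_k^{-c}Y$, we have
\begin{gather}
N^{1/2}\ll m\log N\ll\log\tfrac1\varkappa\ll Q\ll L\log N\ll\log\tfrac1t\ll N,\qquad M\ll m^{d-1},\label{eq:order}\\
\log\tfrac1{t_{k+1}}\ll N_k,\qquad \log\tfrac1{t_1}\ll\log\tfrac1{\varkappa_k}\quad(k\geq2).\label{eq:levels}
\end{gather}
Moreover, $k^2/\log N_k\to0$ uniformly in $k$ as $N_1\to\infty$. From now on, $N_1$ is assumed large enough for all estimates to hold at all levels.

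For $v$ harmonic in $\U_k^1$, define
\[
[v]_k:=\sup_{x\in\U_k^1}\e^{-N(\abs x-r_k)_+/r}\abs{v(x)} .
\]
The weight is chosen so that
\begin{equation}\label{eq:hnorm}
[h]_k\leq N^Cr_k^n\norm h,\qquad h\in H_n,\quad n\leq N .
\end{equation}

\subsection{A Runge approximation}

The proof below uses the duality between Runge approximation and propagation of smallness, as in \cite{RS}. For a functional $c$, we write $\dot c:=c\circ\E$.

\begin{lemma}\label{lem:runge}
Let $\abs p=r_k$ and $\vartheta(p)\geq\vartheta_0$. There is a linear map $g\mapsto c$ from harmonic polynomials of degree at most $m$ to multipoles of order $L$ at $p$ such that, for $\norm g_{L^2(\partial\B)}\leq2$,
\begin{enumerate}[(i)]
\item $\abs{c(v)}+\abs{\dot c(v)}\leq\e^{-Q}[v]_k$ for all $v$ harmonic in $\U_k^1$,
\item $\norm{\Phi c-g}_{\HH(D_k)}+\norm{\Phi\dot c+(\E+d-2)g}_{\HH(D_k)}\leq\e^{-Q}$,
\item $c$ and $\dot c$ have norms at most $\e^{CL\log N}$ on $\HH(B(p,N^{-3}))$.
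\end{enumerate}
\end{lemma}

\begin{proof}
Let $[\,\cdot\,]'$ be defined like $[\,\cdot\,]_k$ but on $\U_k^{1/2}$, and set $\ell:=rL/(10N)$. Consider $U=\Phi*\omega+v$, where $\omega$ is a signed measure on $2D_k$, $v$ is harmonic in $\U_k^{1/2}$, and $\norm\omega+[v]'\leq1$. Let $j(U)$ be the supremum over $B(p,\ell/2)$ of the modulus of the Taylor polynomial of $U$ of degree $L$ at $p$. Since $\abs U\leq N^C\e^{L/10}$ in $B(p,\ell)$, we have
\[
\abs U\leq\epsilon:=j(U)+\e^{-L/2}\quad\text{in }B(p,\ell/2).
\]

In $\U_k^{1/2}\cap B(0,r_k)\setminus3D_k$ we have $\abs U\leq N^C$. Within this set, $B(p,\ell/2)$ is joined to every point of $\partial(4D_k)$ by a chain of $O(\log(1/\ell)+k^2)$ balls. They first grow geometrically along the inward normal at $p$, and then follow $\Sigma_k$ with radii comparable to $\eta_k$. Iterating the three-ball inequality for harmonic functions \cite{KM} gives
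\[
\abs U+\abs{\nabla U}\leq N^C\epsilon^\varsigma\ \text{ on }\partial(4D_k),\qquad 1\geq\varsigma\geq\ell^{C_0}\e^{-Ck^2}\geq N^{-(5C_0+1)a},
\]
with $C_0$ depending only on $d$. Choose $A:=\max\{10,5C_0+8\}$, so that $Q\ll\varsigma L$.

Let $\norm g_{L^2(\partial\B)}\leq1$. Green's formula expresses $\int g\,\di\omega$ by the Cauchy data of $U$ and $g$ on $\partial(4D_k)$. As $\epsilon^\varsigma\leq\e^{-\varsigma L/4}+\e^{L/4}\epsilon$, homogeneity gives, for all pairs $(\omega,v)$,
\[
\Bigl\lvert\int g\,\di\omega\Bigr\rvert\leq\e^{-3Q}(\norm\omega+[v]')+\e^Lj(U).
\]
By the Hahn--Banach theorem, there is a functional $c$ of the Taylor polynomial such that $\abs{c(U)}\leq\e^Lj(U)$ and
\[
\Bigl\lvert\int g\,\di\omega-c(U)\Bigr\rvert\leq\e^{-3Q}(\norm\omega+[v]').
\]
Taking $\omega=0$ gives $\abs{c(v)}\leq\e^{-3Q}[v]'$. Taking $v=0$ and a point mass gives $\abs{\Phi c-g}\leq\e^{-3Q}$ in $2D_k$.

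Subtracting $c(1)$ times the evaluation at $p$ turns $c$ into a multipole and changes these bounds by a factor at most $N^C$. Do this for an orthonormal basis of polynomials $g$ and extend linearly, which costs another factor $N^C$. The claims now follow from interior estimates, $[\E v]'\leq N^C[v]_k$, and the identity $\Phi\dot c=-(\E+d-2)\Phi c$, which expresses the homogeneity of $\nabla\Phi$.
\end{proof}

\section{Transmitting layers}\label{sec:layer}

Fix a level $k$. Let $p_i:=r_k\theta_i$, $1\leq i\leq2M$, with $\theta_i$ from Lemma~\ref{lem:sampling}, and define the multipoles $s_i(u):=\E u(p_i)$. Choose isometric embeddings $J:H_j\to H_{j+1}$. Set
\[
\mathcal W_0:=\bigoplus_{2\leq j<m,\ j\equiv0\ (4)}H_j,\qquad \mathcal W_2:=\bigoplus_{2\leq j<m,\ j\equiv2\ (4)}H_j .
\]
We select unit vectors $w_i$ successively, in $\mathcal W_0$ for $i\leq M$ and in $\mathcal W_2$ for $i>M$. Let $c_i$ be the multipole at $p_i$ that Lemma~\ref{lem:runge} assigns to $g_i:=w_i+Jw_i$. We require that $w_i\perp w_j$ for $j<i$, and that
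\begin{equation}\label{eq:isotropy}
c_j,\dot c_j\ \ (j<i)\quad\text{and}\quad s_j,\dot s_j\ \ (j\neq i)\qquad\text{annihilate}\qquad\Phi c_i\ \text{and}\ \Phi\dot c_i .
\end{equation}
These are at most $18M$ homogeneous linear conditions on $w_i$. They can be met because $M\ll m^{d-1}$. By the symmetry of $\Phi$, \eqref{eq:isotropy} then holds for all $j\neq i$.

On $\HH(B(p_i,N^{-3}))$, define
\[
T_i(u,v):=t\bigl(s_i(u)\dot c_i(v)-\dot s_i(u)c_i(v)+s_i(v)\dot c_i(u)-\dot s_i(v)c_i(u)\bigr),\qquad T:=\sum_iT_i .
\]
Since $\E$ acts as a scalar on $H_n$, this form vanishes on pairs of harmonics of equal degree. Together with Lemma~\ref{lem:runge}(i), this gives
\begin{equation}\label{eq:T}
T(h,h')=0\quad(h,h'\in H_n),\qquad \abs{T(u,v)}\leq tN^C\e^{-Q}[u]_k[v]_k .
\end{equation}
By Lemma~\ref{lem:runge}(iii), $\norm{T_i}\leq\frac12t^{9/10}$. Proposition~\ref{prop:device} with $\beta=a$ therefore provides inclusions $f_i$ in the disjoint balls $B(p_i,N^{-3})$ whose responses are within $\e^{-N}$ of $T_i$. We call them the \emph{$k$th layer}. They do not depend on the rest of the medium. The field that the layer sends to the hub will be
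\[
y(u):=t\sum_i\bigl(s_i(u)(\E+d-2)g_i+\dot s_i(u)g_i\bigr).
\]

\begin{proposition}\label{prop:layer}
Consider a medium with $\gamma=1$ in $\U_k^3$ and solutions $u,v$. Let $u^+$ and $\Lambda^+$ refer to the medium with the $k$th layer inserted. Then
\begin{gather}
\abs{\inner{(\Lambda^+-\Lambda)u,v}-T(u,v)}\leq t^2\e^{-Q/2}[u]_k[v]_k,\label{eq:layer1}\\
\norm{u^+-u}_{H^1(\B\setminus(K\cup\U_k^3))}+\norm{u^+-u-y(u)}_{\HH(D_k)}\leq t\e^{-Q/2}[u]_k .\label{eq:layer2}
\end{gather}
\end{proposition}

\begin{proof}
Normalize $[u]_k=[v]_k=1$. Write $\sigma_u:=T(u,\cdot)=\sum_i\sigma_{u,i}$, where
\[
\sigma_{u,i}=t\bigl(s_i(u)\dot c_i-\dot s_i(u)c_i+\dot c_i(u)s_i-c_i(u)\dot s_i\bigr).
\]
Apply Lemma~\ref{lem:insert}. As $\norm\bR\leq t^{9/10}$ and $\norm{\nabla u}_{L^2(\bigcup B(p_i,N^{-3}))}\leq N^C$, the Neumann series and \eqref{eq:order} give
\begin{equation}\label{eq:series}
\sigma=\sigma_u+O(t\e^{-Q}),\qquad\inner{\sigma,\nabla v}=T(u,v)-\inner{\bG\sigma_u,\sigma_v}+O(t^2\e^{-Q}).
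\end{equation}

Let $\chi\in C_{\rm c}^\infty(\U_k^3)$ equal one in $\U_k^2$, with $\abs{\nabla\chi}\leq C/\eta_k$. For $x\notin\U_k^2$, we may apply \eqref{eq:T} to $u$ and to $\Phi(x-\cdot)$ or its derivatives. Thus $\Phi\sigma_u$ and its gradient are $O(tN^C\e^{-Q})$ on $\supp\nabla\chi$. The energy estimate then shows that
\[
W\sigma_u=\chi\Phi\sigma_u+w,\qquad\norm w_{H^1(\B\setminus K)}\leq tN^C\e^{-Q}.
\]
Here $w$ is harmonic in $\U_k^2$, so also $[w]_k\leq tN^C\e^{-Q}$. By Lemma~\ref{lem:runge}(i) and (ii), $-\Phi\sigma_u=y(u)+O(tN^C\e^{-Q})$ in $\HH(D_k)$. This proves \eqref{eq:layer2}.

By the definition of $\bG$,
\[
\inner{\bG\sigma_u,\sigma_v}=T(v,w)+\sum_{i\neq j}\sigma_{v,j}(\Phi\sigma_{u,i}).
\]
The first term is $O(t^2N^C\e^{-2Q})$ by \eqref{eq:T}. In the sum, \eqref{eq:isotropy} leaves only the pairings of $s_j,\dot s_j$ with $\Phi s_i,\Phi\dot s_i$. These are $O(N^C)$, and their coefficients are $O(t^2\e^{-2Q})$ by Lemma~\ref{lem:runge}(i). Now \eqref{eq:layer1} follows from \eqref{eq:series}.
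\end{proof}

The transmitted values can be separated at the hub. For $u\in\HH(D_k)$, let $\pi u$ be its Taylor polynomial of degree $m$ at $z_k$, and define
\[
\psi_i(u):=\inner{\pi u,Jw_i-w_i}_{L^2(\partial\B)},\qquad\norm{\psi_i}\leq\e^{Cm\log N}.
\]
Orthonormality and $\E J=J(\E+1)$ give $\psi_i(g_j)=0$ and $\psi_i(\E g_j)=\delta_{ij}$. Hence, for $h\in H_n$ with $n\leq N$,
\begin{equation}\label{eq:decode}
\psi_i(y(h))=n\,t\,r_k^n\,h(\theta_i),\qquad\norm{y(h)}_{\HH(D_k)}\leq N^Ct\,r_k^n\norm h .
\end{equation}

\section{Prescribing the spectrum}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $d\geq2$, $0<r<R<1$, $x_0\in B(0,r)\setminus\{0\}$, $l\in\mathbb N$, and $\varepsilon>0$. There is $\delta>0$ with the following property. For every content of $K=B(x_0,\delta)$ and all real numbers $\mu_{n,j}$ with
\[
\abs{\mu_{n,j}-n}\leq\delta r^{2n},\qquad n\geq1,\quad1\leq j\leq\alpha_{n,d},
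\]
there is $\gamma\in C^\infty(\overline\B)$, equal to one in $2K$, such that
\[
\norm{\gamma-1}_{C^l}\leq\varepsilon,\qquad\max\{\abs x:x\in\supp(\gamma-1)\}=R,
\]
and the eigenvalues of the DN map, counted with multiplicity, are exactly $0$ and the $\mu_{n,j}$.
\end{theorem}

When the content is unit conductivity, this is a statement about the smooth conductivity $\gamma$ in all of $\B$.

\begin{proof}
We insert all the layers, then inclusions in the hubs, and finally tune the latter.

\emph{Step 1: weights.} For $n\geq1$, define
\[
\tau_k(n):=t_kr_k^n,\qquad b(n):=\max_k\varkappa_k^{1/2}\tau_k(n),\qquad\nu(n):=\exp\bigl(-(n+N_1)^{1/4}\bigr).
\]
Let $k(n)$ be the first index attaining the maximum. Level $k(n)$ will control the $n$th cluster, unless $n\leq m_1$.

Comparison with level $k+1$, using \eqref{eq:levels} and the choice of $\eta$, shows that
\begin{equation}\label{eq:w1}
(r_k+\eta_k)^n\leq\e^{-\sqrt n}\,b(n)\qquad\text{if }n>N_k .
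\end{equation}
Hence $n\leq N_{k(n)}$. If $k=k(n)\geq2$, comparison with level one gives $n\log(R/r)\geq\frac12\log(1/t_k)$. Thus in all cases
\begin{equation}\label{eq:w2}
n\leq N_{k(n)}\leq(n+N_1)^2 .
\end{equation}
For every fixed $C$, since the $N_k$ are lacunary, $r<r_1$, and $b(n)\geq t_1^2r_1^n$,
\begin{gather}
\sum_{k:\,N_k\geq n}\e^{-\sqrt{N_k}}+\sum_{k:\,N_k<n}n^C\e^{-\sqrt n}\leq\nu(n)^2,\label{eq:w3}\\
n^Cr^n\leq t_1^{-3}\nu(n)^2b(n).\label{eq:w4}
\end{gather}
Once $N_1$ is fixed, we take $\delta\leq t_1^{10}$. In Steps 2 and 3, $n\geq1$ is fixed and omitted from $\tau_k$, $b$, $\nu$, while $h,h'\in H_n$ are arbitrary unit vectors.

\emph{Step 2: the layers.} Let $u_k$ and $\Lambda^{(k)}$ refer to the medium with the given content and the first $k$ layers, where $u_k=h$ on $\partial\B$. Set
\[
e_k:=\max_h\norm{u_k-h}_{H^1(\B\setminus(K\cup\U_1^3\cup\dots\cup\U_k^3))}.
\]
By Lemma~\ref{lem:basic} and \eqref{eq:w4},
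\[
e_0+\norm{(\Lambda^{(0)}-\Lambda_1)h}\leq C\nu^2b,\qquad\abs{\inner{(\Lambda^{(0)}-\Lambda_1)h,h'}}\leq C\nu^2b^2 .
\]
For $n\leq N_k$, let $y_k$ be the field $y(h)$ of level $k$, and put $\epsilon_k:=\e^{-\sqrt{N_k}}b$. For $n>N_k$, put $y_k:=0$ and $\epsilon_k:=n^C\e^{-\sqrt n}b$. Then $\sum\epsilon_k\leq\nu^2b$ by \eqref{eq:w3}. We claim that
\begin{gather}
\begin{aligned}
&\norm{u_k-u_{k-1}}_{H^1(\B\setminus(K\cup\U_k^3))}+\norm{u_k-u_{k-1}-y_k}_{\HH(D_k)}\\
&\hspace{40mm}+\norm{(\Lambda^{(k)}-\Lambda^{(k-1)})h}\leq C(\epsilon_k+t_k^{1/2}e_{k-1}),
\end{aligned}\label{eq:rec1}\\
\abs{\inner{(\Lambda^{(k)}-\Lambda^{(k-1)})h,h'}}\leq C\bigl(\epsilon_k(b+e_{k-1})+t_k^{1/2}e_{k-1}^2\bigr).\label{eq:rec2}
\end{gather}

Suppose first that $n\leq N_k$. As $u_{k-1}-h$ is harmonic in $\U_k^3$, we have $[u_{k-1}-h]_k\leq N_k^Ce_{k-1}$. By \eqref{eq:hnorm}, $t_k[h]_k\leq N_k^C\varkappa_k^{-1/2}b$, and by \eqref{eq:order}, $N_k^C\e^{-Q_k/2}\varkappa_k^{-1}\leq\e^{-\sqrt{N_k}}$. Any solution $v$ of the previous medium satisfies $[v]_k\leq N_k^C\norm v_{L^2(\partial\B)}$ by \eqref{eq:interior}. Now \eqref{eq:rec1} and \eqref{eq:rec2} follow from Proposition~\ref{prop:layer} and \eqref{eq:T}. In \eqref{eq:rec2}, the term $T(h,h')$ is absent because it vanishes.

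If $n>N_k$, the $L^2$-norm of $\nabla u_{k-1}$ over the balls of the layer is at most $\epsilon_k+e_{k-1}$ by \eqref{eq:w1}. Both claims then follow directly from Lemma~\ref{lem:insert}, \eqref{eq:interior}, and $\norm\bR\leq t_k^{9/10}$.

By \eqref{eq:rec1}, $e_k\leq(1+Ct_k^{1/2})e_{k-1}+C\epsilon_k$, so $e_k\leq C\nu^2b$ for all $k$. The conductivities converge uniformly as $k\to\infty$. Let $u$ and $\Xi^\circ$ refer to the limit medium, which contains all the layers. Summing over the levels, and using that the sets $\U_k^3$ are disjoint, we obtain
\begin{equation}\label{eq:step2}
\norm{P_n\Xi^\circ P_n}\leq\nu b^2,\qquad\norm{\Xi^\circ P_n}\leq\nu b,\qquad\norm{u-h-y_k}_{\HH(D_k)}\leq\nu b\quad(k\geq1).
\end{equation}

\emph{Step 3: the hubs.} Let $\rho_n:=\varkappa_1^{3/2}$ for $n\leq m_1$ and $\rho_n:=\nu(n)^{1/2}b(n)^2$ for $n>m_1$. Let $\mathcal Z$ be the set of sequences $Z=(Z_n)_{n\geq1}$ of symmetric operators on $H_n$ with $\norm{Z_n}\leq\rho_n$. For $Z\in\mathcal Z$ and each $k$, define on $\HH(D_k)$
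\[
S_k(u,v):=\sum_{i\leq M_k<j}X^k_{ij}\bigl(\psi_i(u)\psi_j(v)+\psi_i(v)\psi_j(u)\bigr).
\]
By \eqref{eq:decode} and Lemma~\ref{lem:sampling}, we can choose $X^k$, depending linearly on $Z_1,\dots,Z_{N_k}$, so that for all $n\leq N_k$
\begin{equation}\label{eq:control}
S_k(y_k,y_k')=\begin{cases}\inner{Z_nh,h'}&\text{if }n>m_1\text{ and }k(n)=k,\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $y_k'$ corresponds to $h'$. If $k(n)=k$, then $b(n)^2=\varkappa_k\tau_k(n)^2$, and $N_k^C\nu(n)^{1/2}\leq1$ by \eqref{eq:w2}. Hence $\abs{X^k_{ij}}\leq\varkappa_k$, and $\norm{S_k}\leq\frac13\varkappa_k^{0.9}$.

To $S_1$ we add the form $S^\flat(u,v):=\sum_{n\leq m_1}\inner{Z_nu^{(n)},v^{(n)}}$, where $u^{(n)}\in H_n$ is the $n$th Taylor term at the origin. Its norm is at most $\varkappa_1^{1.4}$. Proposition~\ref{prop:device} with $\beta=2Aa_k$ gives inclusions in $D_k$ whose responses $\RR_k$ are within $\e^{-N_k}$ of $S_1+S^\flat$ for $k=1$, and of $S_k$ for $k\geq2$. In particular, $\norm{\RR_k}\leq\varkappa_k^{0.9}$. We insert all of them by Lemma~\ref{lem:insert}, and denote by $\Xi$ the resulting perturbation of $\Lambda_1$.

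In $D_k$ we have $u=h+y_k+O(\nu b)$ by \eqref{eq:step2}, and $\norm{y_k}\leq\varkappa_k^{-0.51}b$ by \eqref{eq:decode}. Thus, for $n\leq N_k$,
\begin{equation}\label{eq:yterms}
\norm{\RR_ky_k}\leq\e^{-\sqrt{N_k}}b,\qquad\abs{(\RR_k-S_k)(y_k,y_k')}\leq\e^{-\sqrt{N_k}}b^2 ,
\end{equation}
and both quantities vanish for $n>N_k$.

It remains to estimate the direct field, which satisfies $\norm h_{\HH(D_k)}\leq Cn^Cr^n$. For $k\geq2$ we have $\varkappa_k^{0.1}\leq t_1^4$ by \eqref{eq:levels}, so \eqref{eq:w4} gives
\begin{equation}\label{eq:hterms}
\norm{\RR_kh}\leq\varkappa_k^{0.8}\nu b,\qquad\abs{\RR_k(h,h')}\leq\varkappa_k^{0.7}\nu b^2 .
\end{equation}
These bounds also hold for $k=1$ if $n>m_1$. Indeed, $z_1=0$, so $S_1+S^\flat$ annihilates $h$ and only the error $\e^{-N_1}$ remains.

Let $n>m_1$. Summing \eqref{eq:control}--\eqref{eq:hterms} over $k$, with the help of \eqref{eq:w2} and \eqref{eq:w3}, yields
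\[
\norm{\bR\nabla u}\leq C\nu b,\qquad\inner{\bR\nabla u,\nabla u'}=\inner{Z_nh,h'}+O(\nu b^2).
\]
Together with \eqref{eq:step2}, Lemma~\ref{lem:insert}, and \eqref{eq:interior}, this gives $\norm{\Xi P_n}\leq C\nu b$ and $P_n\Xi P_n=Z_n+O(\nu b^2)$.

Let $n\leq m_1$. Then $b\leq t_1$, and only the terms with $\RR_1h$ change. Since $z_1=0$, the functionals $\psi_i$ with $i\leq M_1$ see only degrees $0$ and $1$ modulo $4$, and the others only degrees $2$ and $3$. Hence $S_1(h,h')=0$, and
\[
\RR_1(h,h')=\inner{Z_nh,h'}+O(N_1^C\e^{-N_1}),\qquad\norm{\RR_1h}\leq\varkappa_1^{0.89}.
\]
The same summation now gives $\norm{\Xi P_n}\leq C\varkappa_1^{0.89}$ and $P_n\Xi P_n=Z_n+O(\varkappa_1^{7/4})$.

\emph{Step 4: the fixed point.} The inclusions have disjoint supports, and those of level $k$ have $C^j$-norms at most $\exp(j^2-\sqrt{N_k})$. Hence $\gamma$ is smooth, and for large $N_1$ we have $\norm{\gamma-1}_{C^l}\leq\varepsilon$ and $\norm\Xi\leq\frac1{10}$. The inclusions are nonzero and $r_k\nearrow R$, so the outer radius of $\supp(\gamma-1)$ is $R$. By Step 3 and Lemma~\ref{lem:cluster},
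\[
\norm{B_n(Z)-n-Z_n}\leq\rho_n/2,\qquad n\geq1,\quad Z\in\mathcal Z .
\]

Let $Z_n^*$ be a symmetric operator on $H_n$ with the eigenvalues $\mu_{n,j}-n$. By \eqref{eq:w4} and $\delta\leq t_1^{10}$, we have $\norm{Z_n^*}\leq\rho_n/2$. Therefore
\[
Z\mapsto\bigl(Z_n^*-(B_n(Z)-n-Z_n)\bigr)_{n\geq1}
\]
maps $\mathcal Z$ into itself. The set $\mathcal Z$ is convex and compact in the product topology. The map is continuous, because each hub depends continuously on finitely many $Z_n$ and the hub inclusions tend to zero uniformly. The Schauder--Tychonoff theorem provides a fixed point, at which $B_n=n+Z_n^*$ for all $n\geq1$. The cluster $n=0$ consists of the eigenvalue $0$, with constant eigenfunctions. This completes the proof.
\end{proof}

The relation between the depth and the decay rate cannot be improved.

\begin{corollary}\label{cor:tail}
Let $d\geq2$ and $0<R\leq1$. For real numbers $\mu_{n,1}\leq\dots\leq\mu_{n,\alpha_{n,d}}$, $n\geq0$, the following are equivalent.
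\begin{enumerate}[(i)]
\item There is a smooth positive conductivity, with $\supp(\gamma-1)$ compact in $B(0,R)$, whose increasingly ordered eigenvalues coincide with the $\mu_{n,j}$ for all large $n$.
\item $\limsup_{n\to\infty}\max_j\abs{\mu_{n,j}-n}^{1/(2n)}<R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\gamma=1$ outside $B(0,r)$, with $r<R$. As a quadratic form, its DN map lies between those for an insulating and for a perfectly conducting ball $B(0,r)$. With $q_n:=r^{2n+d-2}$, separation of variables (cf.~\cite[Section~3]{GH}) gives their eigenvalues on $H_n$, $n\geq1$, as
\[
\frac{n(n+d-2)(1-q_n)}{n+d-2+nq_n}\qquad\text{and}\qquad n+\frac{(2n+d-2)q_n}{1-q_n}.
\]
Both are $n+O(nr^{2n})$, so the min-max principle gives (ii).

Conversely, choose $r<R'<R$ with $r$ larger than the limit in (ii), and let $\delta$ correspond to $r$ and $R'$. Then $\abs{\mu_{n,j}-n}\leq\delta r^{2n}$ for large $n$. Replace the remaining $\mu_{n,j}$ by $n$ and apply Theorem~\ref{thm:main}.
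\end{proof}

\begin{corollary}\label{cor:invisible}
Let $d\geq2$.
\begin{enumerate}[(i)]
\item There are nonconstant smooth conductivities, arbitrarily close to one and equal to one near $\partial\B$, whose DN maps are unitarily equivalent to $\Lambda_1$. The outer radius of $\supp(\gamma-1)$ can be any number in $(0,1)$.
\item A sufficiently small inclusion at a given point $x_0\in\B\setminus\{0\}$, of any shape and contrast, can be surrounded by such a conductivity so that the DN map is unitarily equivalent to $\Lambda_1$.
\item If $d\geq3$, every family in Theorem~\ref{thm:main} is the nonzero Steklov spectrum of a smooth metric of arbitrarily large volume on any compact connected manifold whose boundary is diffeomorphic to $\partial\B$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii), take $\mu_{n,j}=n$. For (iii), write the manifold as $\B\setminus K$ with a copy of itself attached along $\partial K$. Give the copy any metric of large volume that continues the Euclidean one smoothly, and use its DN form as the content. On $\B\setminus K$, use $\gamma^{2/(d-2)}$ times the Euclidean metric, whose Dirichlet energy is $\int\gamma\abs{\nabla v}^2\,\di x$.
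\end{proof}

\begin{remark}
Theorem~\ref{thm:main} is local, and the admissible $\delta$ is extremely small. We do not characterize large perturbations of the first eigenvalues, which is why Corollary~\ref{cor:tail} disregards finitely many terms. The condition $x_0\neq0$ only leaves room for the first hub.
\end{remark}

\appendix

\section{Inclusions with a prescribed response}\label{app:A}

We prove Proposition~\ref{prop:device}. The construction uses the second-order effect of small oscillations, as in small-amplitude homogenization \cite{Tartar}, but keeps the dependence on the frequency to all orders.

In this appendix, $m$ is a large integer unrelated to the levels. A quantity is \emph{moderate} if it is at most $\e^{Cm\log m}$, and \emph{negligible} if it is at most $\e^{-m^2}$. On polynomials of degree $O(m)$, the coefficient norms and the $L^2$- and supremum norms on fixed balls are equivalent up to moderate factors. Let $\mathcal P\subset\HH(\B)$ consist of the harmonic polynomials of degree at most $m$.

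\begin{lemma}\label{lem:A}
Let $\epsilon:=\e^{-m\log^2m}$. For every symmetric form $T$ on $\mathcal P$ with $\norm T\leq\epsilon^3$, there is a nonzero $f\in C_{\rm c}^\infty(\B)$, depending continuously on $T$, with $\RR_f=T$ on $\mathcal P$ and $\norm f_{C^j}\leq\epsilon^{1/2}(m^C(j+1)^2)^j$ for all $j\geq0$.
\end{lemma}

\begin{proof}
On $\mathcal P$ we have $\RR_f=\mathcal L(f)-\mathcal Q(f,f)+O(\norm f_\infty^3)$. Here $\mathcal L(f)(u,v):=\int f\nabla u\cdot\nabla v\,\di x$, and $\mathcal Q(f,g)$ is the symmetrization of $\inner{\Gamma(f\nabla v),g\nabla u}$.

\emph{Step 1: an isotropic oscillation.} Choose a maximal set of unit vectors $\omega_\alpha$ such that the points $\pm\omega_\alpha$ are $m^{-2d-2}$-separated. By Bernstein's inequality, the normalized Voronoi weights $v_\alpha$ integrate products of two even polynomials of degree at most $4m$ with an error $O(m^{-d-1})$, relative to the product of the $L^2$-norms. Solving the corresponding Gram system gives an even polynomial $p$ with $\abs p\leq\frac12$ on $\partial\B$ such that the weights $w_\alpha:=v_\alpha(1+p(\omega_\alpha))\geq m^{-C}$ reproduce the spherical means of all even polynomials of degree at most $4m$. Put $\xi_\alpha:=m^{2d+12}\omega_\alpha$. The frequencies $\pm\xi_\alpha$ are $m^{10}$-separated.

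Fix nonzero radial cutoffs $\varphi_0,\varphi_1\geq0$ of Gevrey class two. We take $\varphi_0=1$ in $B(0,\frac12)$, $\supp\varphi_0\subset B(0,\frac34)$, and $\supp\varphi_1\subset B(0,\frac14)$. The Fourier transform of such a cutoff times a moderate polynomial of degree $O(m)$ is bounded by a moderate multiple of $\exp(-c\abs\xi^{1/2})$. Consequently, $\mathcal L$ is negligible on such products modulated at a frequency $\pm\xi_\alpha$. By Plancherel's theorem, so is $\mathcal Q$ on pairs whose frequencies do not sum to zero.

Let $a_\omega:=\varphi_0\cos(m^{2d+12}\omega\cdot x)$ and $a:=\sum_\alpha\sqrt{w_\alpha}\,a_{\omega_\alpha}$. The form $\mathcal Q(a_\omega,a_\omega)$ is determined by tensors of rank at most $2m$ that depend $O(d)$-equivariantly on $\omega$. It is therefore an even polynomial in $\omega$ of degree at most $2m$. Hence $\mathcal Q(a,a)$ is, up to a negligible error, an $O(d)$-invariant form, that is, a scalar on each $H_j$.

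For radial $f$, the form $\mathcal L(f)$ on $H_j$ is a positive multiple of $\int f\abs x^{2j-2}\,\di x$. The Gram matrix of $1,\abs x^2,\dots,\abs x^{2m-2}$ for the weight $\varphi_1$ has a moderate inverse. We thus find $f_0$, equal to $\varphi_1$ times a moderate polynomial, such that $\mathcal L(f_0)-\mathcal Q(a,a)$ is negligible.

\emph{Step 2: surjectivity.} Consider
\[
f_1=\varphi_1p_0,\qquad f_2=\varphi_1\operatorname{Re}\sum_\alpha p_\alpha\e^{-\I\xi_\alpha\cdot x},
\]
where $p_0$ is a real and the $p_\alpha$ are complex polynomials of degree at most $2m$. We claim that $(f_1,f_2)\mapsto\mathcal L(f_1)-2\mathcal Q(a,f_2)$ has a moderate right inverse on the symmetric forms on $\mathcal P$.

We argue by duality. A dual element is a symmetric polynomial $F(x,y)$, harmonic in each variable, modulo terms $h(x)+h(y)$ with $h$ harmonic. Choose the representative for which $G(x):=F(x,x)$ is divisible by $\abs x^2$. Then $\norm G$ is at most a moderate multiple of $\norm{\Delta G}$. Since $\inner{F,\mathcal L(f_1)}=\frac12\int f_1\Delta G\,\di x$, the pairings with $f_1$ control $G$.

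Fix $\xi=\xi_\alpha$ and put $\mathsf D:=2\I\,\xi\cdot\nabla/\abs\xi^2$. For a harmonic polynomial $v$, the function
\[
w:=-\tfrac12\e^{\I\xi\cdot x}\sum_{j\geq1}\mathsf D^jv
\]
solves $\Delta w=\nabla\cdot(\e^{\I\xi\cdot x}\nabla v)$. On $\supp\varphi_1$, the field $\Gamma(\varphi_0\e^{\I\xi\cdot x}\nabla v)$ differs negligibly from $\nabla w$. Indeed, it differs from $\nabla(\varphi_0w)$ by the gradient of the potential of a modulated Gevrey function supported in $\{\abs x\geq\frac12\}$. Up to an error that is negligible relative to $\norm F\max_\alpha\norm{p_\alpha}$, we get
\[
\inner{F,\mathcal Q(a,f_2)}=\tfrac12\sum_\alpha\sqrt{w_\alpha}\operatorname{Re}\int\varphi_1p_\alpha F_\alpha\,\di x,\qquad
F_\alpha:=-\tfrac12\sum_{j\geq1}\bigl(\nabla_x\cdot\nabla_y+\tfrac12\abs\xi^2\mathsf D_x\bigr)\mathsf D_y^jF\big|_{y=x}.
\]
So the pairings with $f_2$ control every $F_\alpha$.

Let $\phi_j:=\mathsf D_y^jF|_{y=x}$ and $\phi:=\sum_{j\geq1}\phi_j$. Harmonicity gives $\nabla_x\cdot\nabla_y\mathsf D_y^jF|_{y=x}=\frac12\Delta\phi_j$, and the chain rule gives $\mathsf D_x\mathsf D_y^jF|_{y=x}=\mathsf D\phi_j-\phi_{j+1}$. By symmetry, $\phi_1=\frac12\mathsf DG$. Hence
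\[
-4F_\alpha=(\Delta+2\I\,\xi\cdot\nabla-\abs\xi^2)\phi+\tfrac12\abs\xi^2\mathsf DG .
\]
The operator acting on $\phi$ is invertible on polynomials of degree at most $2m$ by a Neumann series. So $F_\alpha$ and $G$ control $\phi=\phi(x,\omega_\alpha)$.

Expand $F(x,x+z)=\sum_jY_j^x(z)$ with $Y_j^x\in H_j$. Then
\[
\phi(x,\omega)=\sum_{j=1}^{2m}j!\,(2\I/\abs\xi)^jY_j^x(\omega).
\]
The polynomial $\abs{\phi(x,\cdot)}^2$ is even and has degree at most $4m$. By the quadrature rule and orthogonality, the values $\phi(x,\omega_\alpha)$ control all $Y_j^x$ with $j\geq1$, while $Y_0^x=G(x)$. Thus $F$ is controlled. Only a bounded number of moderate factors has been lost, and the negligible error can be absorbed. This proves the claim.

\emph{Step 3: the nonlinear equation.} For a form $T'$ with $\norm{T'}\leq\epsilon^{1/2}$, let $(f_1,f_2)$ be given by the right inverse, and put
\[
f:=\epsilon(a+f_2)+\epsilon^2(f_0+f_1).
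\]
By Steps 1 and 2, the norm of $\epsilon^{-2}\RR_f-T'$ is at most a moderate multiple of $\epsilon+\norm{T'}^2$, hence at most $\epsilon^{3/4}$. This difference extends holomorphically to complex $T'$ with the same bound. By Cauchy's estimate it is a contraction on $\{\norm{T'}\leq\frac12\epsilon^{1/2}\}$. Thus $\RR_f=T$ has a solution that depends continuously on $T$ for $\norm T\leq\epsilon^3$. The term $\epsilon a$ dominates, so $f\neq0$. The derivative bounds follow from the explicit form of $f$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:device}]
Let $m:=\lceil N^{1-2\beta}\rceil$, $\varrho:=\exp(-2N^{2\beta})$, and $D':=\varrho D$. Restriction from $D$ to $D'$ multiplies the norm of a harmonic polynomial, homogeneous of degree $j$ about the center, by $\varrho^{j-1+d/2}$. Different degrees are orthogonal. Hence the norm of $T$ on $\HH(D')$ is at most $\norm T\exp(CN^{1-2\beta})\leq\epsilon^3$.

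Lemma~\ref{lem:A}, rescaled to $D'$, gives $f$ with $\RR_f=T$ on polynomials of degree at most $m$. On the orthogonal complement, $T$ vanishes and the restriction to $D'$ has norm at most $\varrho^m\leq\e^{-2N}$. As $\RR_f$ has norm at most one on $\HH(D')$, we get $\norm{\RR_f-T}\leq\e^{-N}$. Finally,
\[
\norm f_{C^j}\leq\epsilon^{1/2}\bigl(N^C(j+1)^2/\varrho\bigr)^j\leq\epsilon^{1/2}\exp(j^2+CN^{4\beta})\leq\exp(j^2-N^{1-2\beta}).\qedhere
\]
\end{proof}

\section{A sampling inequality}\label{app:B}

We prove Lemma~\ref{lem:sampling}, using two known results. The first is Sogge's estimate \cite[(4.1)]{Sogge}: if $h\in H_n$, a geodesic ball of radius $\vartheta$ in $\partial\B$ carries at most $C\vartheta\norm h^2$ of the squared $L^2$-norm. For $d=2$ or $\vartheta\lesssim1/n$, this follows from the elementary supremum bound for $h$.

The second is the matrix Chernoff inequality \cite[Theorem~1.1]{Tropp}. Let $S$ be a sum of independent positive semidefinite $q\times q$ matrices of norm at most $\lambda$, and let $\mu_-$ and $\mu_+$ be the extreme eigenvalues of its expectation. Then
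\[
\mathbb P\{\lambda_{\min}(S)\leq\mu_-/2\}\leq q\,\e^{-\mu_-/(8\lambda)},\qquad\mathbb P\{\lambda_{\max}(S)\geq s\}\leq q\,2^{-s/\lambda}\quad(s\geq6\mu_+).
\]

\begin{proof}[Proof of Lemma~\ref{lem:sampling}]
Use the normalized measure on $\partial\B$. Let $F=\sum_{n=1}^NF_n$, with $F_n\in H_n\otimes H_n$ and $\norm F_{L^2}=1$. By duality it suffices to find points such that $\sum_{i\leq M<j}F(\theta_i,\theta_j)^2\geq1$ for all such $F$. The pseudoinverse then gives the linear map.

Let $\mathcal T:=\{\vartheta\geq\vartheta_0\}\subset\partial\B$. By orthogonality in one variable and Sogge's estimate in the other, $\iint_{\mathcal T\times\mathcal T}F^2\geq1-2C\vartheta_0\geq\frac12$ for small $\vartheta_0$. Also, for every $\theta$,
\[
\norm{F(\theta,\cdot)}^2=\sum_n\norm{F_n(\theta,\cdot)}^2\leq\max_{n\leq N}\alpha_{n,d}\leq CN^{d-2},
\]
and likewise in the other variable.

Draw all $\theta_i$ independently and uniformly from $\mathcal T$, and let $\operatorname{av}_y$ denote the mean over $y\in\mathcal T$. The matrices below have size at most $N^C$. Since $M\geq N^{d-2}N^{3/5}$, the Chernoff inequalities show that, with probability tending to one,
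\[
\sum_{i\leq M}\operatorname{av}_yF(\theta_i,y)^2\geq\frac M4,\qquad\sum_{i\leq M}u(\theta_i)^2\leq N^{d-1}\log^2N\,\norm u^2
\]
for all $F$ as above and all $u\in\bigoplus_{n\leq N}H_n$.

Fix such $\theta_1,\dots,\theta_M$. For random $y\in\mathcal T$, the quadratic form $F\mapsto\sum_{i\leq M}F(\theta_i,y)^2$ has norm at most $CN^{2d-3}\log^2N$ and expectation at least $M/4$. Since $M^2\geq N^{2d-3}N^{1/5}$, a further application gives
\[
\sum_{i\leq M<j}F(\theta_i,\theta_j)^2\geq M^2/8
\]
for all $F$, again with probability tending to one. Finally, the probability that two of the points are closer than $N^{-2}$ is $O(M^2N^{-2(d-1)})$, which tends to zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGGS} B.~Colbois, A.~Girouard, C.~Gordon, and D.~Sher. Some recent developments on the Steklov eigenvalue problem. \emph{Rev. Mat. Complut.}, 37:1--161, 2024.

\bibitem{DKN} T.~Daud\'e, N.~Kamran, and F.~Nicoleau. Stability in the inverse Steklov problem on warped product Riemannian manifolds. \emph{J. Geom. Anal.}, 31:1821--1854, 2021.

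\bibitem{DMMN} T.~Daud\'e, F.~Maci\`a, C.~Mero\~no, and F.~Nicoleau. The spectrum of Dirichlet-to-Neumann maps for radial conductivities. arXiv:2510.22585, 2025.

\bibitem{Florentin} B.~Florentin. Steklov isospectrality of conformal metrics. arXiv:2501.15535, 2025.

\bibitem{GH} H.~Garde and N.~Hyv\"onen. Optimal depth-dependent distinguishability bounds for electrical impedance tomography in arbitrary dimension. \emph{SIAM J. Appl. Math.}, 80(1):20--43, 2020.

\bibitem{GK} H.~Garde and K.~Knudsen. Distinguishability revisited: depth dependent bounds on reconstruction quality in electrical impedance tomography. \emph{SIAM J. Appl. Math.}, 77(2):697--720, 2017.

\bibitem{GHW} C.~Gordon, P.~Herbrich, and D.~Webb. Steklov and Robin isospectral manifolds. \emph{J. Spectr. Theory}, 11(1):39--61, 2021.

\bibitem{HST} T.~Hu, J.~Shi, and Q.~Tang. Strictly convex Steklov-isospectral plane domains. arXiv:2608.10557, 2026.

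\bibitem{Isaacson} D.~Isaacson. Distinguishability of conductivities by electric current computed tomography. \emph{IEEE Trans. Med. Imaging}, 5(2):91--95, 1986.

\bibitem{Jammes} P.~Jammes. Prescription du spectre de Steklov dans une classe conforme. \emph{Anal. PDE}, 7(3):529--550, 2014.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.

\bibitem{KM} J.~Korevaar and J.~L.~H. Meyers. Logarithmic convexity for supremum norms of harmonic functions. \emph{Bull. London Math. Soc.}, 26(4):353--362, 1994.

\bibitem{Nachman} A.~I. Nachman. Global uniqueness for a two-dimensional inverse boundary value problem. \emph{Ann. of Math.}, 143(1):71--96, 1996.

\bibitem{PS} I.~Polterovich and D.~A. Sher. Heat invariants of the Steklov problem. \emph{J. Geom. Anal.}, 25(2):924--950, 2015.

\bibitem{RS} A.~R\"uland and M.~Salo. Quantitative Runge approximation and inverse problems. \emph{Int. Math. Res. Not.}, 2019(20):6216--6234, 2019.

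\bibitem{Sogge} C.~D. Sogge. Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivi\`ere. \emph{Adv. Math.}, 289:384--396, 2016. Equation numbers refer to arXiv:1503.07238.

\bibitem{Speciel} R.~Speciel. Geometric rigidity from the Dirichlet-to-Neumann operator. arXiv:2608.05577, 2026.

\bibitem{SU} J.~Sylvester and G.~Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.}, 125(1):153--169, 1987.

\bibitem{Tartar} L.~Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:193--230, 1990.

\bibitem{Tropp} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12(4):389--434, 2012.

\end{thebibliography}

\end{document}
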